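\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\gen}[1]{\langle #1\rangle}
\newcommand*{\eqdef}{\stackrel{\text{\tiny{def}}}{=}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dom}{dom}

\title{Polynomial thresholds for difference sets with local properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  How many differences must every $k$ elements of a set of $n$ reals span
  in order to force $\Omega(n^c)$ differences in total? We answer this
  question asymptotically in $k$ for all $7/6<c\le 2$ and all
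  $9/8<c\le 8/7$, and find that the answer is a step function of $c$ there.
\end{abstract}

\section{Introduction}

The \emph{local properties problem} for difference sets is the arithmetic
version of a question of Erd\H{o}s~\cite{erdos} on distinct distances, and
of the Erd\H{o}s--Gy\'arf\'as problem~\cite{eg} in Ramsey theory. For a
finite nonempty set $A$ in a real vector space, let
\[ d(A)\eqdef \tfrac12\bigl(\abs{A-A}-1\bigr) \]
count its nonzero differences up to sign. The problem is to estimate
\[ g(n,k,\ell)\eqdef\min\bigl\{d(A) : A\subset\R,\ \abs{A}=n,\
   d(B)\ge \ell \text{ for all } B\subseteq A \text{ with } \abs{B}=k\bigr\} \]
when $k$ and $\ell$ are fixed and $n$ tends to infinity. This function is
nondecreasing in $\ell$, and it ranges from linear to quadratic in $n$.

\bigskip

This paper is about the point at which it reaches a given power of $n$. For
$1<c\le 2$ and $k\ge 4$, the \emph{threshold} $\ell_c(k)$ is the least
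integer $\ell$ such that $g(n,k,\ell)=\Omega(n^c)$. Das~\cite{das} showed
that $\ell_2(k)=(1/4+o(1))k^2$, and that $\ell_c(k)$ has order $k^2$ for
every $c$. To our knowledge, the leading constant was not known for any
$c<2$.

\paragraph{New results.}

We determine this constant for most values of $c$.

\begin{theorem}\label{t:main}
  For fixed $c$,
  \[ \lim_{k\to\infty}\frac{\ell_c(k)}{k^2}=
  \begin{cases}
    1/4   & \text{if } 4/3<c\le 2,\\
    3/16  & \text{if } 6/5<c\le 4/3,\\
    13/72 & \text{if } 7/6<c\le 6/5,\\
    9/64  & \text{if } 9/8<c\le 8/7.
  \end{cases}\]
\end{theorem}

The upper bounds on $\ell_c(k)$ come from centrally symmetric
configurations that no set with few differences can avoid
(Lemma~\ref{l:force} in Section~\ref{s:force}). The main work lies in the
lower bounds (Section~\ref{s:construct}), which call for sets that have few
differences globally and many locally. Put
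\[ \tau_3=\frac14,\qquad \tau_5=\frac3{16},\qquad \tau_6=\frac{13}{72},
   \qquad\text{and}\qquad \tau_q=\frac{3q-6}{2q^2}\quad\text{for } q\ge 7. \]

\begin{theorem}\label{t:construct}
  Let $q=3$ or let $q\ge5$ be an integer, and let $\varepsilon>0$. For
  every sufficiently large $k$,
  \[ g\bigl(n,k,(\tau_q-\varepsilon)k^2\bigr)
     =O\bigl(n^{1+1/q+\varepsilon}\bigr). \]
\end{theorem}

Hence $\ell_c(k)\ge(\tau_q-o(1))k^2$ whenever $c>1+1/q$. The cases
$q=3,5,6,8$ are the four lower bounds in Theorem~\ref{t:main}. The same
estimates give the exponent of $g$ on whole intervals of values of
$\ell/k^2$.

\begin{corollary}\label{cor:exponent}
  Let $c=4/3$ if $3/16<a<1/4$, and let $c=6/5$ if $13/72<a<3/16$. For every
  $\varepsilon>0$ and every sufficiently large $k$, the function
  $g(n,k,ak^2)$ is $\Omega(n^c)$ and $O(n^{c+\varepsilon})$.
\end{corollary}
\begin{proof}
  Apply Lemma~\ref{l:force} and Theorem~\ref{t:construct}, with
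  $(u,q)=(2,3)$ in the first case and $(u,q)=(3,5)$ in the second.
\end{proof}

We do not determine the constant for $8/7<c\le 7/6$ or for $c\le 9/8$. As
$c\to1$, Theorem~\ref{t:construct} bounds it from below by
$(3/2-o(1))(c-1)$, while the upper bound remains
$O\bigl((c-1)^{2-\log_23}\bigr)$. We can show, however, that the constant
almost always exists.

\begin{theorem}\label{t:limit}
  The ratio $\ell_c(k)/k^2$ converges as $k\to\infty$ for all but countably
  many $c\in(1,2]$.
\end{theorem}

\paragraph{Related work.}

The function $g$ was studied by Pohoata and Sheffer~\cite{ps}, by Fish,
Lund and Sheffer~\cite{fls}, by Fish, Pohoata and Sheffer~\cite{fps}, and
by Li~\cite{li}. The best general bounds on the thresholds that we know of
are those of Das~\cite{das}. Up to lower-order terms, they read
\[ \ell_c(k)\ge\Bigl(\frac{c-1}{c}\Bigr)^2k^2,\qquad\text{and}\qquad
   \ell_c(k)\le\frac{3^{t-1}}{4^t}\,k^2
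   \quad\text{for integers $t\ge1$ with } c\le\frac{2^t}{2^t-1}. \]
At $c=4/3$, for instance, they place the constant between $1/16$ and
$3/16$. In a sequel~\cite{das2}, Das showed that $g(n,k,k^2/4)=O(n^{c})$
for even $k$ and some absolute constant $c<2$. That result already gives
the constant $1/4$ for $c$ close enough to $2$, the one exception to the
statement above. Corollary~\ref{cor:exponent} shows that the exponent just
below $k^2/4$ is $4/3$ in the limit.

The case $u=2^j$ of Lemma~\ref{l:force} is due to Das~\cite{das}, and we
include its proof for completeness. Our sets are random subsets of
Behrend's sphere~\cite{behrend}, and Das also used a random subset of a
Behrend set. The new ingredient is the structural description of their
$k$-element subsets in Proposition~\ref{p:clusters}. The sampling argument
in Lemma~\ref{l:exceptional} is of the kind that Katz and
Trevisan~\cite{kt} used for locally decodable codes.

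\section{Symmetric configurations}
\label{s:force}

The configurations that we use are unions of translates of a small set $U$
and of its reflection $-U$. The set $U$ is either a cube or a triple.

\begin{lemma}\label{l:force}
  Let $(u,\sigma)$ be $(3,13)$, or $(2^j,2\cdot3^j)$ for an integer
  $j\ge0$. There is a constant $C=C(u)$ such that, for all large $k$,
  \[ g\Bigl(n,k,\frac{\sigma}{8u^2}k^2+Ck\Bigr)
     =\Omega\bigl(n^{2u/(2u-1)}\bigr). \]
\end{lemma}
\begin{proof}
  Let $A\subset\R$ have $n$ elements, and put $\Delta=\abs{A-A}$. We
  assume that $n^{2u}/\Delta^{2u-1}$ is large in terms of $k$ and $u$, and
  find $k$ elements of $A$ with at most $\sigma k^2/8u^2+O_u(k)$
  differences. Since $\Delta\ge n$, the quantity $n^{2v}/\Delta^{2v-1}$ is
  then large for every $1\le v\le u$.

  By the Cauchy--Schwarz inequality, the equation $x-y=x'-y'$ has at least
  $n^4/\Delta$ solutions in $A$. Rewriting it as $x+y'=x'+y$, we see that
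  some $s$ has at least $n^2/\Delta$ representations as a sum. So
  $S\eqdef A\cap(s-A)$ satisfies $\abs{S}\ge n^2/\Delta$ and $S=s-S$.

  We claim that there are sets $U$ and $T$ such that
  \[ \abs{U}=u,\qquad \abs{U-U}+\abs{U+U}\le\sigma,\qquad
     U+T\subseteq S,\qquad \abs{T}=\Omega_u\bigl(n^{2u}/\Delta^{2u-1}\bigr). \]
  Suppose that $u=3$. There are at least $\abs{S}^3/2$ ordered triples
  $(x,y,z)$ of distinct elements of $S$. At least $\abs{S}^3/2\Delta^2$ of
  them share the value of $(y-x,z-x)$. Let $U=\{0,y-x,z-x\}$, and let $T$
  be the set of their first entries. Then $\abs{U-U}\le7$ and
  $\abs{U+U}\le6$.

  For $u=2^j$, start with $U=\{0\}$ and $T=S$, and perform the following
  step $j$ times. As $T$ is large, at least $\abs{T}^2/2$ of its ordered
  pairs have their difference outside $U-U$. Hence
  $\abs{T\cap(T-w)}\ge\abs{T}^2/2\Delta$ for some $w\notin U-U$. Replace
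  $T$ by $T\cap(T-w)$ and $U$ by $U+\{0,w\}$. At the end $\abs{U}=2^j$ and
  $\abs{U\pm U}\le3^j$. This proves the claim.

  Let $m=\lceil k/2u\rceil$. Since $T$ is large, we can greedily choose
  $t_1,\dotsc,t_m\in T$ so that the $2m$ sets $t_i+U$ and $s-t_i-U$ are
  pairwise disjoint. Put $P_i=(t_i+U)\cup(s-t_i-U)\subseteq A$. Up to sign,
  every difference between $P_i$ and $P_{i'}$ lies in
  \[ \bigl(t_i-t_{i'}+U-U\bigr)\cup\bigl(t_i+t_{i'}-s+U+U\bigr). \]
  Thus $P_1\cup\dotsb\cup P_m$ has at least $k$ elements and at most
  $\sigma\binom m2+m\binom{2u}2=\sigma k^2/8u^2+O_u(k)$ differences.
\end{proof}

For $u=1,2,3,4$, the coefficient $\sigma/8u^2$ equals $1/4$, $3/16$,
$13/72$, $9/64$, and the exponent $2u/(2u-1)$ equals $2$, $4/3$, $6/5$,
$8/7$. These are the upper bounds in Theorem~\ref{t:main}.

\begin{remark}
  Take $u=4$, and delete the same vertex from each parallelogram
  $s-t_i-U$. This leaves groups of seven points with at most $17$
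  differences between any two groups. The resulting coefficient is $17/98$,
  which is less than $13/72$. We do not know whether every set with
  $o(n^{7/6})$ differences contains such a configuration. This is one
  obstacle to covering the interval $(8/7,7/6]$.
\end{remark}

\section{Proofs of Theorems~\ref{t:construct} and~\ref{t:limit}}
\label{s:construct}

Let $B$ be a finite set in a real vector space. For $Z\subseteq B$, let
$\gen{Z}$ be the smallest subset of $B$ that contains $Z$ and has the
following property: if it contains $x,y,z$ and $x+y-z\in B$, then it
contains $x+y-z$. We say that $B$ is \emph{$\lambda$-sparse} if
\[ \abs{\gen{Z}}\le\lambda\abs{Z}\qquad\text{for all } Z\subseteq B. \]
Random thinning makes all subsets of a fixed size sparse.

\begin{lemma}\label{l:thin}
  Let $\lambda>1$, and let $N$ be large in terms of $\lambda$ and $k$.
  Every set $S$ of $N$ vectors has a subset $A$ with
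  $\abs{A}\ge\frac12N^{1-1/\lambda}$ whose $k$-element subsets are all
  $\lambda$-sparse.
\end{lemma}
\begin{proof}
  Keep each element of $S$ independently with probability $N^{-1/\lambda}$.
  The bound on $\abs{A}$ holds with probability $1-o(1)$.

  If some $k$-element subset of $A$ is not $\lambda$-sparse, then there are
  $r\ge1$ and $m$ with $\lambda r<m\le k$, and a sequence of $m$ distinct
  elements of $A$ in which each term after the $r$th equals $x+y-z$ for
  some earlier terms $x,y,z$. The set $S$ contains $O_k(N^r)$ such
  sequences. The expected number that survive is
  $O_k(N^{r-m/\lambda})=o(1)$, and there are boundedly many pairs $(r,m)$.
\end{proof}

\subsection{Sparse sets split into clusters}
\label{s:clusters}

For disjoint sets $P$ and $Q$, let $d(P,Q)$ be the number of elements of
$P-Q$ up to sign. Given partitions $P=P^+\cup P^-$ and $Q=Q^+\cup Q^-$,
whose parts may be empty, we put
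\[ E_1\eqdef(P^+-Q^+)\cup(Q^--P^-),\qquad
   E_2\eqdef(P^+-Q^-)\cup(Q^+-P^-),\qquad
   e(P,Q)\eqdef\abs{E_1}+\abs{E_2}. \]
The next proposition says that a sparse set repeats its differences
essentially only in the way that the configurations of
Section~\ref{s:force} do.

\begin{proposition}\label{p:clusters}
  For all $\lambda>1$ and $0<\varepsilon<1$ there is a constant $C$ with
  the following property. Every $\lambda$-sparse set $B$ of size $k\ge C$
  contains disjoint nonempty sets $P_1,\dotsc,P_m$, each equipped with a
  partition $P_i=P_i^+\cup P_i^-$, such that
  \begin{enumerate}
  \item[(i)] each $P_i$ has at most $\lfloor\lambda\rfloor$ elements, and
    together they cover all but at most $C$ elements of $B$;
  \item[(ii)] $d(B)\ge\sum_{i<j}d(P_i,P_j)-\varepsilon k^2$;
  \item[(iii)] $d(P_i,P_j)=e(P_i,P_j)$ for all but at most $Ck$ pairs $i<j$.
  \end{enumerate}
\end{proposition}

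We prepare the proof with two lemmas. Fix $B$, with $k$ large in terms of
$\lambda$ and $\varepsilon$, and set
\[ p=\frac{\varepsilon}{5\lambda},\qquad
   \delta=\frac{\varepsilon p^3}{18},\qquad
   K=\Bigl\lceil\frac{4\lambda}{\delta}\Bigr\rceil. \]
A \emph{motion} is a translation $x\mapsto x+w$ or a reflection
$x\mapsto w-x$. Motions form a group, and two distinct motions agree on at
most one point. The \emph{domain} of a motion $\phi$ is
$\dom\phi\eqdef\{x\in B:\phi(x)\in B\}$, and $\phi$ is \emph{popular} if
$\abs{\dom\phi}>\delta k$. The identity is popular, and so is the inverse
of a popular motion.

For each popular $\phi$ we fix a point $z_\phi\in\dom\phi$, and call
$z_\phi$ and $\phi(z_\phi)$ the \emph{anchors} of $\phi$. Since
$\phi(x)=\phi(z_\phi)\pm(x-z_\phi)$, we have
\begin{equation}\label{eq:anchor}
  \phi(x)\in\gen{\{z_\phi,\phi(z_\phi),x\}}
  \qquad\text{for all } x\in\dom\phi.
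\end{equation}

\begin{lemma}\label{l:popular}
  There are fewer than $K$ popular motions.
\end{lemma}
\begin{proof}
  Suppose that $\phi_1,\dotsc,\phi_K$ are distinct and popular. Pick
  $x_1,\dotsc,x_K\in B$ uniformly and independently. Let $Z$ consist of
  these points and of the anchors of the $\phi_i$, so that $\abs{Z}\le3K$.

  The expected number of pairs $(i,j)$ with $x_j\in\dom\phi_i$ exceeds
  $\delta K^2$, and for each of them $\phi_i(x_j)\in\gen{Z}$
  by~\eqref{eq:anchor}. If $(i,j)\ne(i',j')$, then
  $\phi_i(x_j)=\phi_{i'}(x_{j'})$ with probability at most $1/k$. For
  $k>K^3$, the expected size of $\gen{Z}$ is therefore at least
  \[ \delta K^2-K^4/k>3\lambda K, \]
  which contradicts sparsity.
\end{proof}

Suppose that $x,y,x',y'\in B$ satisfy $x-y=x'-y'$. There is then a
translation that sends $(x,y)$ to $(x',y')$, and a reflection that sends
$(x,y)$ to $(y',x')$. We call the ordered pair $(x,y)$ \emph{exceptional}
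if, for some such $x',y'$, neither of these two motions is popular.

\begin{lemma}\label{l:exceptional}
  There are fewer than $\varepsilon k^2$ exceptional pairs.
\end{lemma}
\begin{proof}
  Call $x\in B$ \emph{rich} if $(x,y)$ is exceptional for at least
  $\varepsilon k/2$ values of $y$. If the lemma fails, then at least
  $\varepsilon k/2$ points are rich.

  Fix a rich point $x$. For each exceptional pair $(x,y)$ choose witnesses
  $x',y'$, and put $T_y=\{y,x',y'\}$. Note that $x\in\gen{T_y}$. Let
  $z\in B$. Every $y$ for which $x'=z$ lies in the domain of the
  translation by $z-x$, which is unpopular if such a $y$ exists. Likewise,
  every $y$ for which $y'=z$ lies in the domain of the unpopular reflection
  $v\mapsto x+z-v$. So $z\in T_y$ for at most $1+2\delta k\le3\delta k$
  values of $y$. A greedy choice now yields at least
  \[ \frac{\varepsilon k/2}{9\delta k}=\frac1{p^3} \]
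  pairwise disjoint sets $T_y$.

  Let $Z$ contain each element of $B$ independently with probability $p$.
  By the above, each rich point lies in $\gen{Z}$ with probability at least
  $1-(1-p^3)^{1/p^3}\ge1/2$. So the expected size of $\gen{Z}$ is at least
  $\varepsilon k/4$. By sparsity it is at most
  $\lambda pk=\varepsilon k/5$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:clusters}]
  Put $q=\lfloor\lambda\rfloor$. Form a graph on $B$ by joining $x$ to
  $\phi(x)$ whenever $\phi$ is popular and $x\in\dom\phi$. We call its
  connected components \emph{clusters}, and we let $P_1,\dotsc,P_m$ be the
  clusters with at most $q$ elements.

  Suppose that there are $h$ other clusters, with $H$ elements in total.
  Let $Z$ consist of all the anchors and of one point from each of these
  $h$ clusters. By~\eqref{eq:anchor}, the set $\gen{Z}$ contains these
  clusters entirely. Lemma~\ref{l:popular} and sparsity give
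  \[ (q+1)h\le H\le\lambda(2K+h). \]
  As $q+1>\lambda$, both $h$ and $H$ are bounded in terms of $\lambda$ and
  $\varepsilon$. This proves (i).

  \bigskip

  For each $i<j$, and each difference counted by $d(P_i,P_j)$, choose one
  pair in $P_i\times P_j$ that represents it. We obtain
  $\sum_{i<j}d(P_i,P_j)$ distinct pairs, of which fewer than
  $\varepsilon k^2$ are exceptional. Let $(x,y)\in P_i\times P_j$ be a
  chosen pair that is not exceptional. If $x',y'\in B$ and $x'-y'=x-y$,
  then a popular motion sends $\{x,y\}$ to $\{x',y'\}$. Hence one of
  $x',y'$ lies in $P_i$ and the other in $P_j$. It follows that no other
  chosen pair has difference $\pm(x-y)$. This proves (ii).

  \bigskip

  Let $W$ be the set of the points $\phi(0)$, where $\phi$ is a product of
  $q$ popular motions. Then $\abs{W}\le K^q$. Fix a point $b_i$ in each
  $P_i$. As the identity is popular, every element of $P_i$ can be written
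  as $b_i+w$ or as $-b_i+w$ with $w\in W$. Put $P_i^+=P_i\cap(b_i+W)$ and
  $P_i^-=P_i\setminus P_i^+$. The sets $E_1$ and $E_2$ of the pair
  $(P_i,P_j)$ then satisfy
  \[ E_1\subseteq b_i-b_j+W-W,\qquad E_2\subseteq b_i+b_j+W-W, \]
  and
  \[ (P_i-P_j)\cup(P_j-P_i)=E_1\cup(-E_1)\cup E_2\cup(-E_2). \]
  If the four sets on the right are pairwise disjoint, then
  $d(P_i,P_j)=e(P_i,P_j)$. If they are not, then one of $2b_i$, $2b_j$,
  $2(b_i-b_j)$, $2(b_i+b_j)$ lies in $W+W-W-W$. The points $b_i$ are
  distinct, so this happens for at most $4K^{4q}k$ pairs. This proves
  (iii).
\end{proof}

\subsection{Differences between two clusters}

We now bound $e(P,Q)$ from below when no three points are collinear. We use
the planar case of a theorem of Ruzsa~\cite{ruzsa}: if $X,Y\subset\R^2$ are
finite and nonempty, $\abs{X}\ge\abs{Y}$, and $X+Y$ does not lie on a line,
then $\abs{X+Y}\ge\abs{X}+2\abs{Y}-3$.

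\begin{lemma}\label{l:sumsets}
  Let $X,Y\subset\R^D$ be finite sets, neither of which contains three
  collinear points, with $\abs{X}\ge\abs{Y}\ge1$. Then
  \begin{enumerate}
  \item[(a)] $\abs{X+Y}\ge\abs{X}+\abs{Y}-1$;
  \item[(b)] $\abs{X+Y}\ge\abs{X}+2\abs{Y}-3$;
  \item[(c)] $\abs{X+Y}\ge\abs{X}+\abs{Y}$ if $\abs{X}\ge3$ and
    $\abs{Y}\ge2$;
  \item[(d)] if $\abs{X}=\abs{Y}=3$ and $\abs{X+Y}=6$, then $Y$ is a
    translate of $X$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (a) holds in every ordered abelian group, and it implies (b) when
  $\abs{X}\le2$. When $\abs{X}\ge3$, part (b) follows from Ruzsa's theorem
  after a generic projection to the plane.

  If $\abs{Y}\ge3$, then (c) follows from (b). If $Y=\{y,y+w\}$ and
  $\abs{X+Y}\le\abs{X}+1$, then $X$ is an arithmetic progression with
  difference $w$, so $\abs{X}\le2$.

  In (d), the sets $X$ and $Y$ are triangles. Every coincidence between two
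  of the nine sums comes from a side of $X$ and a side of $Y$ that are
  equal as vectors up to sign, and each such pair of sides gives one
  coincidence. There are at least three coincidences. As no two sides of a
  triangle are parallel, $X$ and $Y$ have the same three sides up to sign.
  So $Y$ is a translate of $X$ or of $-X$. The latter is impossible because
  $\abs{X-X}=7$.
\end{proof}

\begin{lemma}\label{l:pair}
  Let $q=3$ or $q\ge5$. Let $P,Q\subset\R^D$ be nonempty sets of size at
  most $q$, neither of which contains three collinear points. Then
  $e(P,Q)\ge2\tau_q\abs{P}\abs{Q}$ for all partitions of $P$ and $Q$.
\end{lemma}
\begin{proof}
  The number $e=e(P,Q)$ does not change if we swap $P$ with $Q$, or $P^+$
  with $P^-$, or $Q^+$ with $Q^-$. So we may assume that $P^+$ is the
  largest of the four parts, and that $\abs{Q^+}\ge\abs{Q^-}$. Write
  $x=\abs{P}$, $y=\abs{Q}$ and $u=\abs{P^+}\ge x/2$.

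  If $Q^-$ is empty, then parts (a) and (b) of Lemma~\ref{l:sumsets} give
  \begin{equation}\label{eq:empty}
    e\ge\abs{P^+-Q}+\abs{P^-}\ge\max(x+y-1,\ x+2y-3).
  \end{equation}
  Otherwise $y\ge2$, and they give
  \begin{equation}\label{eq:nonempty}
    e\ge\abs{P^+-Q^+}+\abs{P^+-Q^-}\ge\max(2u+y-2,\ 2u+2y-6).
  \end{equation}
  Let $s=\min(x,y)$ and $t=\max(x,y)$. In both cases
  \begin{equation}\label{eq:both}
    e\ge\max(t,\ s+t-2,\ 2s+t-6).
  \end{equation}
  If $s\le2$, then $e\ge st/2$, which suffices because $\tau_q\le1/4$. So
  assume that $s\ge3$. For $q\ge7$ the lemma now follows from
  \[ \frac{e}{st}\ge\frac1s+\frac{2s-6}{st}\ge\frac1s+\frac{2s-6}{sq}
     =\frac2q+\frac{q-6}{sq}\ge\frac{3q-6}{q^2}. \]

  \bigskip

  For $q\in\{3,5,6\}$ it is enough to prove the following lower bounds on
  $e$.
  \[ \begin{array}{c|cccccccccc}
    (s,t)&(3,3)&(3,4)&(3,5)&(3,6)&(4,4)&(4,5)&(4,6)&(5,5)&(5,6)&(6,6)\\
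    \hline
    e\ge&5&5&6&7&6&8&9&10&11&13
  \end{array} \]
  Indeed, they show that $e/st$ is at least $1/2$ for $t=3$, at least $3/8$
  for $t\le5$, and at least $13/36$ for $t\le6$.

  The first entry follows from~\eqref{eq:empty} and~\eqref{eq:nonempty},
  since $u\ge2$. The next four follow from~\eqref{eq:both}. In the last
  five we have $x,y\ge4$ and $u\ge3$. There we need $e\ge x+y-1$ if $s=4$,
  $e\ge x+y$ if $s=5$, and $e\ge x+y+1$ if $s=6$.

  If $Q^-$ is empty, then $e\ge x+y+1$ by~\eqref{eq:empty}. If
  $\abs{Q^-}=1$, then Lemma~\ref{l:sumsets}(b) gives
  \[ e\ge\bigl(u+2(y-1)-3\bigr)+u\ge x+y+(s-5), \]
  as needed. If $\abs{Q^-}\ge2$, then Lemma~\ref{l:sumsets}(c) gives
  $e\ge2u+y\ge x+y$.

  It remains to exclude the possibility that $x=y=6$ and $e=12$ in this
  last case. Then $u=3$, so all four parts are triangles. Each of the four
  difference sets that make up $E_1$ and $E_2$ has at least six elements.
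  Hence each has exactly six, and $P^+-Q^+=Q^--P^-$. By
  Lemma~\ref{l:sumsets}(d), the sets $P^+$, $P^-$, $-Q^+$ and $-Q^-$ are
  translates of one triangle $X$. So $X+X$ is a translate of $-(X+X)$.
  This is impossible, because the convex hull of $X+X$ is a triangle and
  has no center of symmetry.
\end{proof}

\subsection{Wrapping up}

\begin{proof}[Proof of Theorem~\ref{t:construct}]
  We may assume that $\varepsilon<1$. Choose $\lambda\in(q,q+1)$ and an
  integer $D\ge3$ such that
  \[ \gamma\eqdef\frac{D}{(D-2)(1-1/\lambda)}<1+\frac1q+\varepsilon. \]
  Let $k$ be large in terms of $\lambda$ and $\varepsilon$.

  The squared Euclidean norm takes at most $DM^2$ values on
  $\{1,\dotsc,M\}^D$. So some sphere contains a set $S$ of at least
  $M^{D-2}/D$ points of this grid. No three of them are collinear. Given a
  large $n$, we can take $M=O(n^{\gamma/D})$ so that Lemma~\ref{l:thin}
  yields an $n$-element set $A\subseteq S$ whose $k$-element subsets are
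  all $\lambda$-sparse. This set satisfies $d(A)\le(2M)^D=O(n^\gamma)$.

  Let $B\subseteq A$ have $k$ elements. Apply
  Proposition~\ref{p:clusters} with $\varepsilon/2$ in place of
  $\varepsilon$. Part (i) gives
  $\sum_{i<j}\abs{P_i}\abs{P_j}=k^2/2-O(k)$. Parts (ii) and (iii),
  together with Lemma~\ref{l:pair}, give
  \[ d(B)\ge2\tau_q\sum_{i<j}\abs{P_i}\abs{P_j}-O(k)-\frac{\varepsilon}2k^2
     \ge(\tau_q-\varepsilon)k^2, \]
  where the implicit constants depend only on $\lambda$ and $\varepsilon$.

  Finally, map $A$ to $\R$ by a linear functional whose coefficients are
  linearly independent over the rationals. This map is injective on $\Z^D$,
  so it preserves the number of differences of every subset of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:limit}]
  Let $a^-(c)$ and $a^+(c)$ be the lower and upper limits of
  $\ell_c(k)/k^2$. We show that $a^+(c)\le a^-(c')$ whenever $c<c'$. The
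  open intervals $(a^-(c),a^+(c))$ are then pairwise disjoint, so only
  countably many of them are nonempty.

  Fix $0<a<a^+(c)$ and $0<\varepsilon<a/4$, and note that $a<1/2$. Choose
  $\lambda>1$ with $c<(1-1/\lambda)c'$, and put $q=\lfloor\lambda\rfloor$.
  Choose $k_0\ge8q/\varepsilon^3$ with $\ell_c(k_0)>ak_0^2+1$. By the
  definition of the threshold, there are arbitrarily large sets
  $S\subset\R$ with $d(S)\le\abs{S}^c$ in which every $k_0$ elements span
  at least $ak_0^2$ differences.

  Let $k$ be large in terms of all these parameters. Applying
  Lemma~\ref{l:thin} to the sets $S$, we obtain arbitrarily large subsets
  $A$ with $d(A)=o(\abs{A}^{c'})$. It suffices to show that
  $d(B)\ge(a-4\varepsilon)k^2$ for every $k$-element subset $B$ of such an
  $A$. This gives $\ell_{c'}(k)\ge(a-4\varepsilon)k^2$, and we can then let
  $\varepsilon\to0$ and $a\to a^+(c)$.

  Let $P_1,\dotsc,P_m$ be given by Proposition~\ref{p:clusters}. Select
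  each of them independently with probability
  $\rho=(1+\varepsilon)k_0/k$, and let $R$ be the union of the selected
  sets. The size of $R$ has mean at least $(1+\varepsilon/2)k_0$ and
  variance at most $2qk_0$. By Chebyshev's inequality, $\abs{R}\ge k_0$
  with probability at least $1-\varepsilon$, and in that event
  $d(R)\ge ak_0^2$. The expected number of pairs that lie inside a selected
  set is at most $\rho qk/2\le qk_0$. Therefore
  \[ (1-\varepsilon)ak_0^2\le\rho^2\sum_{i<j}d(P_i,P_j)+qk_0. \]
  Since $q\le\varepsilon k_0$, this yields
  $\sum_{i<j}d(P_i,P_j)\ge(a-3\varepsilon)k^2$.
  Proposition~\ref{p:clusters}(ii) now gives
  $d(B)\ge(a-4\varepsilon)k^2$.
\end{proof}

\end{document}
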